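\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\re{Re}

\title[Almost K\"ahler 4-manifolds of constant curvature]{Integrability of almost K\"ahler 4-manifolds of constant Hermitian holomorphic sectional curvature beyond the closed non-negative case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lejmi and Upmeier proved that closed almost K\"ahler $4$-manifolds of constant Hermitian holomorphic sectional curvature $k$ are K\"ahler if $k\geq0$, and also if $k<0$ and the Ricci tensor is $J$-invariant. We extend the first result to complete manifolds under a bound on volume growth. From the second we remove both compactness and the sign of $k$. On closed manifolds the condition on the Ricci tensor can be replaced by the symmetry of the $*$-Ricci tensor, by a pinching inequality, or by constant scalar curvature. The proofs rest on five divergence formulas for the Nijenhuis tensor and use no Seiberg--Witten theory. The closed case $k<0$ without any further hypothesis remains open.
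\end{abstract}

\maketitle

\section{Introduction}

Curvature conditions that force an almost K\"ahler structure to be integrable have been studied since Goldberg \cite{Gol} conjectured that the Einstein condition is one of them on closed manifolds. Sekigawa \cite{Sek} confirmed this for non-negative scalar curvature. Compactness matters here, as the Ricci-flat example of Nurowski--Przanowski \cite{NP} shows.

Lejmi--Upmeier \cite{LU} considered almost K\"ahler $4$-manifolds whose canonical Hermitian connection has constant holomorphic sectional curvature $k$. They showed that a closed manifold of this kind is K\"ahler if $k\geq0$, or if $k<0$ and the Ricci tensor is $J$-invariant. In the published version of their paper, $k$ need only be pointwise constant. Their argument for $k\geq 0$ combines Chern--Weil theory with Seiberg--Witten theory, and the one for $k<0$ uses an integral formula of Apostolov--Dr\u{a}ghici \cite{AD}. Kim \cite{Kim} has since recovered the case $k\geq 0$ in a study of closed self-dual almost K\"ahler manifolds.

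Two of the questions raised in \cite{LU} are what happens on non-compact manifolds, and whether the hypothesis on the Ricci tensor is needed. The only non-compact result we know of is due to Lejmi--Vezzoni \cite{LV}, who treat left-invariant structures on Lie groups. For $k<0$ we know of no replacement for the Ricci hypothesis, except constant scalar curvature together with a topological restriction \cite{LU}.

This paper makes progress on both questions. It does not settle either completely: our theorem on complete manifolds assumes a volume bound, and our integrability theorems for $k<0$ each keep one additional hypothesis.

\subsection{Overview of results}

Let $(M,g,J,F)$ be a connected almost K\"ahler $4$-manifold with Levi-Civita connection $D^g$. Its Hermitian connection and Hermitian holomorphic sectional curvature are
\[
\nabla_XY=D^g_XY-\tfrac12J(D^g_XJ)Y,\qquad H(X)=-R^\nabla_{X,JX,X,JX}\quad(|X|=1).
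\]
We call $H$ \emph{pointwise constant} if $H=k$ for a function $k$ on $M$, and \emph{globally constant} if $k$ is a number. Let $B_R$ be the ball of radius $R$ about a fixed point. Our first result removes compactness from the main theorem of \cite{LU}.

\begin{theorem}\label{thm:complete}
There is a universal constant $c_0>0$ with the following property. Let $M$ be a complete almost K\"ahler $4$-manifold of globally constant Hermitian holomorphic sectional curvature $k\geq0$. Then $M$ is K\"ahler in each of these cases:
\begin{description}
\item[($k>0$)] $\Vol(B_R)=O\bigl(\exp(c_0\sqrt k\,R)\bigr)$. Then $M$ is $\C P^2$ with a Fubini--Study metric.
\item[($k=0$)] $\Vol(B_R)=o(R^6)$. Then $M$ is flat.
\end{description}
\end{theorem}

No bound on the curvature or on the Nijenhuis tensor is assumed. Next, the theorem of \cite{LU} for $k<0$ turns out to be local, and independent of the sign of $k$.

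\begin{theorem}\label{thm:local}
Let $M$ be an almost K\"ahler $4$-manifold, not necessarily complete, of pointwise constant Hermitian holomorphic sectional curvature. If the Ricci tensor is $J$-invariant, then $M$ is K\"ahler and locally a complex space form.
\end{theorem}

These manifolds are self-dual \cite{LU}, but self-duality alone would not be enough. Apostolov--Calderbank--Gauduchon \cite{ACG} give non-compact, non-K\"ahler, self-dual almost K\"ahler manifolds with $J$-invariant Ricci tensor.

Let $W_F^+$ be the component of the Weyl tensor that pairs $F$ with $\Lambda^{2,0}\oplus\Lambda^{0,2}$. It vanishes exactly when the $*$-Ricci tensor is symmetric, or equivalently when the curvature of $\nabla$ on the canonical bundle has type $(1,1)$. Our third theorem assumes nothing about the Riemannian Ricci tensor.

\begin{theorem}\label{thm:star}
Let $M$ be a closed almost K\"ahler $4$-manifold of pointwise constant Hermitian holomorphic sectional curvature, of arbitrary and possibly varying sign. If $W_F^+=0$, then $M$ is K\"ahler and locally a complex space form. The same holds if $M$ is complete and $\Vol(B_R)=o(R^5)$.
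\end{theorem}

Finally, write $s_g$, $s_*$, $s_C$ for the Riemannian, $*$- and Chern scalar curvatures. The function $s_*-s_g$ is non-negative, and vanishes identically only in the K\"ahler case. Let $\Ric''$ be the $J$-anti-invariant part of the Ricci tensor, with its tensorial norm.

\begin{theorem}\label{thm:negative}
Let $M$ be a closed almost K\"ahler $4$-manifold of globally constant Hermitian holomorphic sectional curvature $k<0$. Then
\begin{equation}\label{eq:mean}
\int_M(s_*-s_g)\leq\frac83\,|k|\Vol(M).
\end{equation}
Moreover, $M$ is K\"ahler, hence a quotient of the complex hyperbolic ball, if either
\begin{enumerate}
\item $33\,|\Ric''|^2\leq|s_g|\,(s_*-s_g)$ everywhere, or
\item one of $s_g$, $s_*$, $s_C$ is constant.
\end{enumerate}
\end{theorem}

Case (2) was proved in \cite{LU} under the assumption $5\chi+6\sigma\neq0$ on the Euler characteristic and the signature.

\subsection{Strategy of proof}

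We regard the torsion $\kappa$ of $\nabla$ as the unknown. The first Bianchi identity expresses the whole curvature of $\nabla$ through $k$, $\kappa$ and $\nabla\kappa$. The second one then determines all second derivatives of $\kappa$ in antiholomorphic directions (Section~\ref{sec:bianchi}).

Where $\kappa\neq0$ it splits the tangent bundle into two complex lines. This splitting is a standard tool in dimension four; see Apostolov--Armstrong--Dr\u{a}ghici \cite{AAD}. In Section~\ref{sec:div} we use it to find five $1$-forms whose divergences contain no second derivatives of $\kappa$. Three of the formulas are of Bochner type, in the spirit of \cite{Sek}. The other two come from the second Bianchi identity and take over the role played by the Bach tensor in \cite{AD,LU}.

In Section~\ref{sec:proofs} we multiply these forms by powers of $|\kappa|$ and combine them so that the divergence has a sign. Theorem~\ref{thm:local} needs no integration at all. Theorem~\ref{thm:complete} needs one more estimate, because a component of $\nabla\kappa$ that cancels on closed manifolds reappears in the cut-off terms.

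\section{Preliminaries}

\subsection{Conventions}

Let $(z_1,z_2)$ be a unitary frame of $T^{1,0}M$ and let $K$ be the canonical bundle. We write $\nabla_\alpha$, $\nabla_{\bar\alpha}$ for covariant derivatives along $z_\alpha$, $\bar z_\alpha$. An expression such as $\nabla_1\kappa_2$ or $\nabla_{\bar1}\nabla_{\bar2}\kappa_1$ always denotes a component of the covariant derivative of a tensor, so frames are never differentiated. Repeated Greek indices are summed unless we say otherwise.

We drop the superscript from $R^\nabla$ and put
\[
R_{XYZW}=g\bigl(([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})Z,W\bigr).
\]
Then $H(Z)=R_{Z\bar ZZ\bar Z}$ for unit vectors $Z\in T^{1,0}M$. For complex numbers we write $a\cdot b=\re(a\bar b)$. A $(1,0)$-form is written as a pair $\xi=(\xi_1,\xi_2)$, and $\xi\cdot\xi'=\xi_1\cdot\xi_1'+\xi_2\cdot\xi_2'$.

\subsection{Torsion}

On an almost K\"ahler manifold the torsion $T$ of $\nabla$ is a multiple of the Nijenhuis tensor \cite{Gau}. Thus $T(z_\alpha,\bar z_\beta)=0$ and
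\[
T(z_1,z_2)=\kappa_1\bar z_1+\kappa_2\bar z_2
\]
for a section $\kappa$ of $\Lambda^{1,0}\otimes K$. We put
\[
n=|\kappa_1|^2+|\kappa_2|^2,\qquad
\Gamma_{\alpha\bar\beta}=\nabla_{\bar\beta}\kappa_\alpha,\qquad
\tau=\Gamma_{1\bar1}+\Gamma_{2\bar2}.
\]
So $M$ is K\"ahler if and only if $n\equiv0$, and $\tau$ is a section of $K$. The Ricci identities are
\begin{equation}\label{eq:ricci-id}
\nabla_\alpha\nabla_{\bar\beta}-\nabla_{\bar\beta}\nabla_\alpha=R_{\alpha\bar\beta},\qquad
\square:=\nabla_{\bar1}\nabla_{\bar2}-\nabla_{\bar2}\nabla_{\bar1}=R_{\bar1\bar2}-\bar\kappa_\alpha\nabla_\alpha .
\end{equation}
Since $T$ is trace-free, the function
\[
\dv\xi:=\re\nabla_{\bar\alpha}\xi_\alpha
\]
is the Riemannian divergence of $\re\xi$, for every $(1,0)$-form $\xi$.

\subsection{Curvature}

The Bianchi identities of a connection with torsion \cite[Vol.~I, Ch.~III]{KN} read, with $\mathfrak S$ the cyclic sum,
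\begin{gather}
\mathfrak S\,R_{XY}Z=\mathfrak S\bigl((\nabla_XT)(Y,Z)+T(T(X,Y),Z)\bigr),\label{eq:B1}\\
\mathfrak S\bigl((\nabla_XR)_{YZ}+R_{T(X,Y),Z}\bigr)=0.\label{eq:B2}
\end{gather}
Put $\hat\kappa=(-\kappa_2,\kappa_1)$. The two type components of \eqref{eq:B1} for $(z_1,z_2,\bar z_\beta)$ are
\begin{equation}\label{eq:B1comp}
R_{2\bar\beta1\bar\lambda}-R_{1\bar\beta2\bar\lambda}=\hat\kappa_\beta\bar\kappa_\lambda,\qquad
R_{12\gamma\bar\beta}=-\Gamma_{\gamma\bar\beta}.
\end{equation}
Conjugating the second gives $R_{\bar1\bar2\gamma\bar\lambda}=\overline{\Gamma_{\lambda\bar\gamma}}$.

The Riemannian curvature agrees with $R$ on $\Lambda^{2,0}\otimes\Lambda^{1,1}$; see \cite[Section~4]{LU}. Hence
\begin{equation}\label{eq:Ric}
\Ric(z_1,z_1)=2\Gamma_{1\bar2},\quad
\Ric(z_2,z_2)=-2\Gamma_{2\bar1},\quad
\Ric(z_1,z_2)=\Gamma_{2\bar2}-\Gamma_{1\bar1}.
\end{equation}
Therefore the Ricci tensor is $J$-invariant if and only if $\Gamma$ is pure trace. Likewise $W_F^+=0$ if and only if $\tau=0$.

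\section{Consequences of the Bianchi identities}\label{sec:bianchi}

From now on $H=k$ is pointwise constant. Let $U=\{n>0\}$ and $u=\sqrt n$. At a point of $U$ we call a frame \emph{adapted} if $\kappa_1=u$ and $\kappa_2=0$. Such frames exist because $SU(2)$ is transitive on the unit sphere of $\C^2$.

\subsection{The curvature tensor}

The next lemma is a tensorial form of results in \cite{LU}.

\begin{lemma}\label{lem:R}
Put $v=\frac k2-\frac n4$ and $G_{\alpha\bar\beta}=\kappa_\alpha\bar\kappa_\beta$. Then
\begin{equation}\label{eq:R}
R_{\alpha\bar\beta\gamma\bar\lambda}
=\bigl(v+\tfrac n2\bigr)\delta_{\alpha\beta}\delta_{\gamma\lambda}
+v\,\delta_{\alpha\lambda}\delta_{\gamma\beta}
+\tfrac12\bigl(\delta_{\alpha\beta}G_{\gamma\bar\lambda}-G_{\alpha\bar\beta}\delta_{\gamma\lambda}\bigr).
\end{equation}
In an adapted frame the only non-zero components of this type are
\begin{equation}\label{eq:Radapted}
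R_{1\bar11\bar1}=R_{2\bar22\bar2}=2v+\tfrac n2,\quad
R_{2\bar21\bar1}=v+n,\quad
R_{1\bar12\bar2}=R_{1\bar22\bar1}=R_{2\bar11\bar2}=v.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:R} has holomorphic sectional curvature $2v+\frac n2=k$ and has the components \eqref{eq:Radapted}. From these one sees that it satisfies the first equation of \eqref{eq:B1comp}. So the difference of the two sides is symmetric in $\alpha,\gamma$, and by conjugation also in $\beta,\lambda$. It vanishes on $(Z,\bar Z,Z,\bar Z)$, hence is zero by polarization.
\end{proof}

By \cite[Section~4]{LU} the scalar curvatures are $s_g=12v$, $s_*=16k-20v$ and $s_C=R_{\alpha\bar\alpha\gamma\bar\gamma}=4k-2v$. That is,
\begin{equation}\label{eq:scalars}
s_g=12v=6k-3n,\qquad s_*-s_g=8n,\qquad s_C=3k+\tfrac n2.
\end{equation}

\subsection{First derivatives}

In an adapted frame define complex numbers $y_\alpha,r_\alpha,q_\alpha,e,f,V_\alpha$ by
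\begin{equation}\label{eq:variables}
\begin{aligned}
\nabla_\alpha\kappa_1&=u(y_\alpha-r_\alpha),&\quad \nabla_1\kappa_2&=u\,q_2,&\quad \nabla_2\kappa_2&=u\,e,\\
\nabla_{\bar\alpha}\kappa_1&=u\,\bar r_\alpha,& \nabla_{\bar1}\kappa_2&=u\bar f,& \nabla_{\bar2}\kappa_2&=u\,\bar q_1,
\end{aligned}
\end{equation}
and $\nabla_\alpha v=nV_\alpha$. Then $y=\partial\log n$ and $\bar\tau=u(q_1+r_1)$. Moreover
\begin{equation}\label{eq:dG}
n^{-1}\nabla_1G=\begin{pmatrix}y_1&f\\ q_2&0\end{pmatrix},\qquad
n^{-1}\nabla_2G=\begin{pmatrix}y_2&q_1\\ e&0\end{pmatrix},
\end{equation}
where the unbarred index labels the rows.

Let $\Pi_{\alpha\bar\beta}=\delta_{\alpha\beta}-n^{-1}G_{\alpha\bar\beta}$. This is a smooth Hermitian projection on $U$, equal to $\operatorname{diag}(0,1)$ in an adapted frame. By \eqref{eq:dG},
\begin{equation}\label{eq:dPi}
\nabla_1\Pi=-\begin{pmatrix}0&f\\ q_2&0\end{pmatrix},\qquad
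\nabla_2\Pi=-\begin{pmatrix}0&q_1\\ e&0\end{pmatrix},
\end{equation}
and $\nabla_{\bar\alpha}\Pi$ is the conjugate transpose of $\nabla_\alpha\Pi$. The curvature acts on $\Pi$ by
\begin{equation}\label{eq:RPi}
R_{XY}\Pi=\begin{pmatrix}0&-R_{XY1\bar2}\\ R_{XY2\bar1}&0\end{pmatrix}.
\end{equation}

\subsection{Second derivatives}

\begin{proposition}\label{prop:table}
In an adapted frame,
\begin{align*}
n^{-1}\nabla_{\bar1}\Gamma&=\begin{pmatrix}
-2V_2-\frac12y_2-\frac12q_2& V_1-\frac12q_1\\[2pt]
-\frac12e& -V_2-\frac12q_2\end{pmatrix},\\
n^{-1}\nabla_{\bar2}\Gamma&=\begin{pmatrix}
V_1+y_1+\frac12q_1+r_1& \frac32f\\[2pt]
-V_2+\frac12q_2+r_2& 2V_1+\frac12y_1+\frac32q_1\end{pmatrix}.
\end{align*}
\end{proposition}

\begin{proof}
Apply \eqref{eq:B2} to $(z_1,z_2,\bar z_\beta)$ and use \eqref{eq:B1comp}. This gives
\begin{equation}\label{eq:B2comp}
\nabla_{\bar\beta}\Gamma_{\gamma\bar\lambda}
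=\nabla_1R_{2\bar\beta\gamma\bar\lambda}-\nabla_2R_{1\bar\beta\gamma\bar\lambda}
+\hat\kappa_\beta\,\overline{\Gamma_{\lambda\bar\gamma}}.
\end{equation}
Now differentiate \eqref{eq:R} using \eqref{eq:dG}. As matrices in $(\gamma,\bar\lambda)$,
\begin{align*}
n^{-1}\nabla_1R_{2\bar1}&=\begin{pmatrix}-\frac12q_2&V_1\\0&-\frac12q_2\end{pmatrix},&
n^{-1}\nabla_2R_{1\bar1}&=\begin{pmatrix}2V_2+\frac12y_2&\frac12q_1\\[2pt] \frac12e&V_2\end{pmatrix},\\
n^{-1}\nabla_1R_{2\bar2}&=\begin{pmatrix}V_1+y_1&\frac12f\\[2pt] \frac12q_2&2V_1+\frac12y_1\end{pmatrix},&
n^{-1}\nabla_2R_{1\bar2}&=\begin{pmatrix}-\frac12q_1&0\\ V_2&-\frac12q_1\end{pmatrix}.
\end{align*}
The last term of \eqref{eq:B2comp} is $0$ for $\beta=1$ and is $n\left(\begin{smallmatrix}r_1&f\\ r_2&q_1\end{smallmatrix}\right)$ for $\beta=2$.
\end{proof}

\section{Divergence formulas}\label{sec:div}

All forms in this section are written in an adapted frame. The proofs show that they are globally defined and smooth on $U$. We will often use
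\begin{equation}\label{eq:leibniz}
\dv(n^t\xi)=n^t(\dv\xi+t\,y\cdot\xi).
\end{equation}

\subsection{Formulas of Bochner type}

\begin{proposition}\label{prop:bochner}
Put $\vartheta_\alpha=y_\alpha-2r_\alpha$. Then on $U$
\begin{align}
\dv(q_1,-q_2)&=|q_1|^2+|q_2|^2-|e|^2-|f|^2-v,\label{D1}\\
\dv(\vartheta_1,0)&=|q_2|^2-|f|^2+q_1\cdot\vartheta_1+q_2\cdot\vartheta_2+5v+n,\label{D2}\\
\dv(0,\vartheta_2)&=|e|^2-|q_1|^2-q_1\cdot\vartheta_1-q_2\cdot\vartheta_2+4v+\tfrac52n.\label{D3}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:dPi}, the form $\xi_\alpha=[\Pi,\nabla_\beta\Pi]_{\alpha\bar\beta}$ is $(q_1,-q_2)$. We have
\[
\nabla_{\bar\alpha}\xi_\alpha=[\nabla_{\bar\alpha}\Pi,\nabla_\beta\Pi]_{\alpha\bar\beta}
+\nabla_{\bar2}\nabla_1\Pi_{2\bar1}-\nabla_{\bar1}\nabla_2\Pi_{1\bar2}.
\]
The first term is $|q_2|^2-|f|^2+|q_1|^2-|e|^2$. The conjugate of $\nabla_{\bar1}\nabla_2\Pi_{1\bar2}$ is $\nabla_1\nabla_{\bar2}\Pi_{2\bar1}$. So the other two terms have real part $-\re(R_{1\bar2}\Pi)_{2\bar1}=-v$, by \eqref{eq:RPi} and \eqref{eq:Radapted}. This proves \eqref{D1}.

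Next let $\epsilon=\kappa/u$, a unit section of $\Lambda^{1,0}\otimes K$. Then $\vartheta_\alpha=2\langle\nabla_\alpha\epsilon,\epsilon\rangle$ and $\bar\vartheta_\alpha=-2\langle\nabla_{\bar\alpha}\epsilon,\epsilon\rangle$. For each fixed $\alpha$, without summation, \eqref{eq:ricci-id} gives
\[
\re\nabla_{\bar\alpha}\vartheta_\alpha
=|\nabla_\alpha\epsilon|^2-|\nabla_{\bar\alpha}\epsilon|^2-\langle R_{\alpha\bar\alpha}\epsilon,\epsilon\rangle .
\]
The components of $\nabla_\alpha\epsilon$ and $\nabla_{\bar\alpha}\epsilon$ along $\epsilon$ have equal modulus. Also $-\langle R_{\alpha\bar\alpha}\epsilon,\epsilon\rangle=2R_{\alpha\bar\alpha1\bar1}+R_{\alpha\bar\alpha2\bar2}$. Hence
\[
\re\nabla_{\bar1}\vartheta_1=|q_2|^2-|f|^2+5v+n,\qquad
\re\nabla_{\bar2}\vartheta_2=|e|^2-|q_1|^2+4v+\tfrac52n.
\]
Finally $(0,\vartheta_2)$ is the form $\Pi_{\alpha\bar\beta}\vartheta_\beta$. By \eqref{eq:dPi} its divergence is $\re\nabla_{\bar2}\vartheta_2-q_2\cdot\vartheta_2-q_1\cdot\vartheta_1$. This is \eqref{D3}, and subtracting it from $\dv\vartheta$ gives \eqref{D2}.
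\end{proof}

\subsection{Formulas from the second Bianchi identity}

\begin{proposition}\label{prop:bianchi}
Put
\begin{align*}
Z&=\bigl(3V_1+\tfrac32y_1+3q_1+2r_1,\ \ 3V_2+\tfrac12y_2+q_2\bigr),\\
B&=\bigl(2V_1+\tfrac12y_1+\tfrac52q_1,\ \ V_2+\tfrac12q_2\bigr),\\
E&=\tfrac32|f|^2+\tfrac12|e|^2+\tfrac12|q_1|^2+\tfrac12|q_2|^2-q_1\cdot V_1-q_2\cdot V_2+2q_2\cdot r_2+|r_2|^2.
\end{align*}
Then $nZ=(\nabla_{\bar2}\tau,-\nabla_{\bar1}\tau)+\bar\tau\kappa$, and on $U$
\begin{align}
\dv(nZ)&=0,\label{D4}\\
\dv(nB)&=-nE.\label{D5}
\end{align}
\end{proposition}

\begin{proof}
Let $S_{\alpha\bar\beta}$ be any smooth tensor. Write $(S,\Gamma)=S_{\alpha\bar\beta}\Gamma_{\beta\bar\alpha}$, and let $\sigma=(S,\Gamma)$, a section of $K$. Then
\[
\xi=\bigl((S,\nabla_{\bar2}\Gamma),\,-(S,\nabla_{\bar1}\Gamma)\bigr)+\bar\sigma\kappa
\]
is a well-defined $(1,0)$-form, and
\[
\nabla_{\bar\alpha}\xi_\alpha=(\nabla_{\bar1}S,\nabla_{\bar2}\Gamma)-(\nabla_{\bar2}S,\nabla_{\bar1}\Gamma)+(S,\square\Gamma)+\nabla_{\bar\alpha}(\bar\sigma\kappa_\alpha).
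\]
Since $\square$ is a derivation, $(S,\square\Gamma)=\square\sigma-(\square S,\Gamma)$. On $K$ the operator $R_{\bar1\bar2}$ is multiplication by $-\bar\tau=-\nabla_\alpha\bar\kappa_\alpha$. So $\square\sigma=-\nabla_\alpha(\sigma\bar\kappa_\alpha)$, whose real part cancels that of the last term. Thus
\begin{equation}\label{eq:general}
\dv\xi=\re\bigl((\nabla_{\bar1}S,\nabla_{\bar2}\Gamma)-(\nabla_{\bar2}S,\nabla_{\bar1}\Gamma)-(\square S,\Gamma)\bigr).
\end{equation}

For $S=\mathrm{Id}$, Proposition~\ref{prop:table} gives $\xi=nZ$, and \eqref{D4} follows.

For $S=\Pi$ it gives $\xi=nB$. By \eqref{eq:dPi} and Proposition~\ref{prop:table},
\begin{align*}
(\nabla_{\bar1}\Pi,\nabla_{\bar2}\Gamma)&=-n\bigl(\tfrac32|f|^2+\bar q_2(-V_2+\tfrac12q_2+r_2)\bigr),\\
(\nabla_{\bar2}\Pi,\nabla_{\bar1}\Gamma)&=n\bigl(\tfrac12|e|^2-\bar q_1(V_1-\tfrac12q_1)\bigr).
\end{align*}
We have $R_{\bar1\bar21\bar2}=uf$ and $R_{\bar1\bar22\bar1}=ur_2$. So the only non-zero entry of $\square\Pi=R_{\bar1\bar2}\Pi-u\nabla_1\Pi$ is $\square\Pi_{2\bar1}=u(q_2+r_2)$, and $(\square\Pi,\Gamma)=n(q_2+r_2)\bar r_2$. Inserting these three expressions in \eqref{eq:general} proves \eqref{D5}.
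\end{proof}

\subsection{Integration across the zeros of the torsion}

\begin{lemma}\label{lem:stokes}
Let $t>1$ and let $\xi$ be a smooth $(1,0)$-form on $U$. Suppose that $u|\xi|$ and $\dv(n^t\xi)$ are bounded on $U\cap L$ for every compact $L\subset M$. Then for every compactly supported Lipschitz function $\phi$ on $M$,
\[
\int_U\phi\,\dv(n^t\xi)=-\int_Un^t\,\partial\phi\cdot\xi .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Apply the divergence theorem to $\phi\,\zeta(n/\varepsilon)\,n^t\xi$. The term containing $\zeta'$ is supported where $\varepsilon\leq n\leq2\varepsilon$, and there it is $O(n^t|y||\xi|)=O(\varepsilon^{t-1})$. Let $\varepsilon\to0$.
\end{proof}

By \eqref{eq:variables}, each of $y_\alpha,r_\alpha,q_\alpha,e,f$ is $O(1/u)$ on compact subsets of $M$. Whenever we use the lemma, $V$ will be a linear combination of these quantities, so its hypotheses will hold.

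\subsection{Globally constant curvature}

\begin{proposition}\label{prop:master}
Suppose that $k$ is globally constant. For real numbers $t>1$, $\lambda$, $\nu$ put
\[
\xi=-B+\lambda(q_1,-q_2)+\nu\Bigl(\vartheta+\frac t{t-1}Z\Bigr).
\]
Then $\dv(n^t\xi)=n^t\Sigma$ on $U$, where
\[
\Sigma=(\tfrac32-\lambda-\nu)|f|^2+(\tfrac12-\lambda+\nu)|e|^2+|r_2+q_2-t\nu y_2|^2+Q_1+Q_2+P
\]
and
\begin{align*}
Q_1&=(\tfrac12+\lambda-\nu)|q_1|^2+(\tfrac{11}4-\tfrac52t+t\lambda+3t\nu)\,q_1\cdot y_1+\tfrac74t\nu|y_1|^2,\\
Q_2&=(\lambda+\nu-\tfrac12)|q_2|^2+(\tfrac34-\tfrac t2-t\lambda+3t\nu)\,q_2\cdot y_2
+(\tfrac{t-1}4+\tfrac34t\nu-t^2\nu^2)|y_2|^2,\\
P&=\tfrac12(9\nu-\lambda)k+\tfrac14(5\nu+\lambda)n.
\end{align*}
\end{proposition}

\begin{proof}
Now $V=-\frac14y$, so
\[
B=\bigl(\tfrac52q_1,\ \tfrac12q_2-\tfrac14y_2\bigr),\qquad
\vartheta+Z=\bigl(\tfrac74y_1+3q_1,\ \tfrac34y_2+q_2-2r_2\bigr).
\]
Note that $r_1$ has cancelled. By \eqref{eq:leibniz} and \eqref{D1}--\eqref{D5},
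\begin{align*}
\Sigma={}&E-(t-1)\,y\cdot B\\
&+\lambda\bigl(|q_1|^2+|q_2|^2-|e|^2-|f|^2-v+t\,q_1\cdot y_1-t\,q_2\cdot y_2\bigr)\\
&+\nu\bigl(|q_2|^2-|q_1|^2+|e|^2-|f|^2+9v+\tfrac72n+t\,y\cdot(\vartheta+Z)\bigr).
\end{align*}
Insert $v=\frac k2-\frac n4$ and complete the square in $r_2$.
\end{proof}

We will use four choices of the parameters. The table lists the coefficients of $|f|^2$ and $|e|^2$, the three coefficients of each $Q_i$ in the order above, and $P$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cc|c|c|c}
&t&\lambda&\nu&|f|^2&|e|^2&Q_1&Q_2&P\\ \hline
\text{(a)}&2&\frac12&\frac16&\frac56&\frac16&\frac56,\,-\frac14,\,\frac7{12}&\frac16,\,-\frac14,\,\frac7{18}&\frac k2+\frac n3\\
\text{(b)}&\frac65&\frac7{12}&\frac1{12}&\frac56&0&1,\,\frac34,\,\frac7{40}&\frac16,\,-\frac14,\,\frac{23}{200}&\frac k{12}+\frac n4\\
\text{(c)}&\frac54&\frac3{10}&0&\frac65&\frac15&\frac45,\,0,\,0&-\frac15,\,-\frac14,\,\frac1{16}&-\frac3{10}v\\
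\text{(d)}&2&\frac9{16}&\frac1{16}&\frac78&0&1,\,-\frac34,\,\frac7{32}&\frac18,\,-1,\,\frac{21}{64}&\frac7{32}n
\end{array}
\]
In rows (a) and (b), both $Q_1$ and $Q_2$ are positive definite.

\section{Proof of Main Theorems}\label{sec:proofs}

In each case it suffices to prove $n\equiv0$. Indeed, a K\"ahler surface of pointwise constant holomorphic sectional curvature has constant $k$ and is locally a complex space form. If it is complete, it is covered by $\C P^2$, $\C^2$ or the ball \cite[Vol.~II, Ch.~IX, \S7]{KN}. Moreover $\C P^2$ has no free holomorphic quotients.

Below, $C$ denotes positive universal constants. On a complete manifold, $\varrho$ is the distance from the centre of $B_R$, and
\[
\eta=\min\{1,(2-2\varrho/R)_+\}.
\]
Thus $\eta=1$ on $B_{R/2}$, $\eta=0$ outside $B_R$, and $|d\eta|\leq2/R$.

\subsection{An intermediate estimate}

Write $|\partial\tau|^2=\sum|\nabla_\alpha\tau|^2$ and $|\bar\partial\tau|^2=\sum|\nabla_{\bar\alpha}\tau|^2$.

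\begin{proposition}\label{prop:caccioppoli}
There is a universal constant $C_0$ such that, if $k\geq0$ is globally constant, every compactly supported Lipschitz function $\phi\geq0$ satisfies
\[
\int_M\phi^2\bigl(n^3+|\partial\tau|^2+k(n^2+|\tau|^2)\bigr)\leq C_0\int_M|d\phi|^2(n^2+|\tau|^2).
\]
\end{proposition}

\begin{proof}
Let $\mathcal D=n^2(|y|^2+|q_1|^2+|q_2|^2+|r_2|^2)$ on $U$ and $\mathcal D=0$ elsewhere. Put
\begin{align*}
I_1&=\int\phi^2(\mathcal D+kn^2+n^3),& I_2&=\int\phi^2n|\tau|^2,\\
I_3&=\int\phi^2(|\partial\tau|^2+k|\tau|^2),& \mathcal E&=\int|d\phi|^2(n^2+|\tau|^2).
\end{align*}

Take $\xi$ from row (a). Then $\mathcal D+kn^2+n^3\leq Cn^2\Sigma$. Since $|r_1|\leq|q_1|+|\tau|/u$, we also have $n^2|\xi|^2\leq C(\mathcal D+n|\tau|^2)$. Lemma~\ref{lem:stokes}, applied with $\phi^2$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:I1}
I_1\leq C\sqrt{\mathcal E\,(I_1+I_2)}.
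\end{equation}

Proposition~\ref{prop:table} shows that $|\bar\partial\tau|^2\leq C(\mathcal D+n|\tau|^2)$ on $U$. This also holds at the zeros of $\kappa$, where the right-hand side of \eqref{eq:B2comp} vanishes because $k$ is constant. By \eqref{eq:ricci-id}, the form with components $\bar\tau\nabla_\alpha\tau-\tau\overline{\nabla_{\bar\alpha}\tau}$ has divergence
\[
|\partial\tau|^2-|\bar\partial\tau|^2+s_C|\tau|^2,
\]
and $s_C\geq k$ by \eqref{eq:scalars}. Integrate this against $\phi^2$. The cut-off term is at most $C\int\phi|d\phi||\tau|(|\partial\tau|+|\bar\partial\tau|)$, so after absorbing we get
\begin{equation}\label{eq:I3}
I_3\leq C(I_1+I_2+\mathcal E).
\end{equation}

Finally,
\begin{equation}\label{eq:divtau}
\dv(\bar\tau\kappa)=|\tau|^2+\re\bigl(\kappa_\alpha\overline{\nabla_\alpha\tau}\bigr).
\end{equation}
Integrate against $\phi^2n$ and use $|\partial n|^2\leq\mathcal D$. With \eqref{eq:I3} this gives
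\[
I_2\leq C\sqrt{I_1(I_3+I_2+\mathcal E)}\leq C\sqrt{I_1(I_1+I_2+\mathcal E)}.
\]
Hence $I_2\leq C(I_1+\mathcal E)$. Then \eqref{eq:I1} yields $I_1\leq C\mathcal E$, and \eqref{eq:I3} yields $I_3\leq C\mathcal E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

Put $c_0=(2C_0)^{-1/2}$, $a=c_0\sqrt k$ and $w=\exp(-2a\varrho)$. For $\phi=\eta^3\sqrt w$ we have
\[
|d\phi|^2\leq2a^2\phi^2+72R^{-2}\eta^4w .
\]
Since $2a^2C_0=k$, the first term is absorbed in Proposition~\ref{prop:caccioppoli}. What remains is
\begin{equation}\label{eq:cut}
\int\eta^6w\,(n^3+|\partial\tau|^2)\leq CR^{-2}\int\eta^4w\,(n^2+|\tau|^2).
\end{equation}
Integrating \eqref{eq:divtau} against $\eta^4w$ and absorbing gives
\[
\int\eta^4w|\tau|^2\leq C\int w\bigl(\eta^4u|\partial\tau|+R^{-2}\eta^2n+k\eta^2n\bigr).
\]
For every $\varepsilon>0$, Young's inequality gives
\begin{align*}
R^{-2}\eta^4u|\partial\tau|&\leq\varepsilon\eta^6|\partial\tau|^2+C_\varepsilon R^{-4}\eta^2n,\\
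R^{-2}\eta^4n^2+R^{-4}\eta^2n+kR^{-2}\eta^2n&\leq\varepsilon\eta^6n^3+C_\varepsilon\bigl(R^{-6}+k^{3/2}R^{-3}\bigr).
\end{align*}
Using these two inequalities in turn in \eqref{eq:cut}, we obtain
\[
\int_{B_{R/2}}w\,n^3\leq C\bigl(R^{-6}+k^{3/2}R^{-3}\bigr)\int_{B_R}w .
\]
If $k=0$, the right-hand side is $CR^{-6}\Vol(B_R)$. If $k>0$, the volume bound makes $\int_Mw$ finite. In both cases the right-hand side tends to $0$ as $R\to\infty$, so $n\equiv0$.\qed

\subsection{Proof of Theorem~\ref{thm:local}}

Suppose that $U\neq\emptyset$. By \eqref{eq:Ric}, $\Gamma$ is pure trace, so on $U$
\[
r_2=f=0,\qquad r_1=q_1.
\]
The two matrices in Proposition~\ref{prop:table} are then multiples of the identity. Their off-diagonal entries give $e=0$, $V_1=\frac12q_1$ and $V_2=\frac12q_2$. Their diagonal entries give $V_1=\frac12y_1$ and $V_2=-\frac12y_2$. Hence $y=(q_1,-q_2)$ and $\vartheta=(-q_1,-q_2)$. It follows that
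\[
(q_1,-q_2)+(\vartheta_1,0)-(0,\vartheta_2)=0\quad\text{on }U.
\]
By Proposition~\ref{prop:bochner}, the divergence of the left-hand side is
\[
2|q_1|^2+2|q_2|^2+2q_1\cdot\vartheta_1+2q_2\cdot\vartheta_2-\tfrac32n=-\tfrac32n .
\]
So $n=0$ on $U$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:star}}

Here $\tau=0$. So $r_1=-q_1$, and $Z=0$ by Proposition~\ref{prop:bianchi}. This determines the derivative of $v$:
\[
V=\bigl(-\tfrac12y_1-\tfrac13q_1,\ -\tfrac16y_2-\tfrac13q_2\bigr).
\]
Therefore $\vartheta_1=y_1+2q_1$ and $B=\bigl(\tfrac{11}6q_1-\tfrac12y_1,\ \tfrac16q_2-\tfrac16y_2\bigr)$. By \eqref{D5} and \eqref{eq:leibniz},
\begin{align*}
-n^{-3/2}\dv(n^{3/2}B)={}&\tfrac32|f|^2+\tfrac12|e|^2+\tfrac56|q_1|^2-\tfrac5{12}q_1\cdot y_1+\tfrac14|y_1|^2\\
&+\tfrac56|q_2|^2+\tfrac1{12}q_2\cdot y_2+\tfrac1{12}|y_2|^2+2q_2\cdot r_2+|r_2|^2.
\end{align*}
Let $\xi_0=(\vartheta_1,0)+5(q_1,-q_2)$. In its divergence the terms containing $v$ cancel, which is why the sign of $k$ plays no role. By \eqref{D1} and \eqref{D2},
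\begin{align*}
n^{-3/2}\dv(n^{3/2}\xi_0)={}&-6|f|^2-5|e|^2+7|q_1|^2+\tfrac{23}2q_1\cdot y_1+\tfrac32|y_1|^2\\
&+6|q_2|^2-\tfrac{13}2q_2\cdot y_2-2q_2\cdot r_2+n.
\end{align*}
For $\xi=\frac1{24}\xi_0-B$ we obtain $\dv(n^{3/2}\xi)=n^{3/2}\Sigma'$, where
\begin{align*}
\Sigma'={}&\tfrac1{24}n+\tfrac54|f|^2+\tfrac7{24}|e|^2+\bigl|r_2+\tfrac{23}{24}q_2\bigr|^2\\
&+\bigl(\tfrac98|q_1|^2+\tfrac1{16}q_1\cdot y_1+\tfrac5{16}|y_1|^2\bigr)
+\bigl(\tfrac{95}{576}|q_2|^2-\tfrac3{16}q_2\cdot y_2+\tfrac1{12}|y_2|^2\bigr).
\end{align*}
Both brackets are positive definite; for the second, $\frac9{256}<\frac{95}{1728}$. Hence $n+|\xi|^2\leq C\Sigma'$.

If $M$ is closed, Lemma~\ref{lem:stokes} with $\phi=1$ gives $\int n^{5/2}=0$. If $M$ is complete, the lemma with $\phi=\eta^5$ and the Cauchy--Schwarz inequality give
\[
\int\eta^5n^{5/2}\leq CR^{-2}\int\eta^3n^{3/2}.
\]
By H\"older's inequality, $\int_{B_{R/2}}n^{5/2}\leq CR^{-5}\Vol(B_R)$, which tends to $0$.\qed

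\subsection{Proof of Theorem~\ref{thm:negative}}

We may assume $U\neq\emptyset$. By Lemma~\ref{lem:stokes}, $\int_Un^t\Sigma=0$ for each row of the table.

Row (b) gives $\int n^{6/5}(k+3n)\leq0$. Together with H\"older's inequality this yields
\[
\int_Mn\int_Mn^{6/5}\leq\Vol(M)\int_Mn^{11/5}\leq\frac{|k|}3\Vol(M)\int_Mn^{6/5}.
\]
Since $s_*-s_g=8n$, this proves \eqref{eq:mean}.

In row (c) we have $Q_2=|\frac14y_2-\frac12q_2|^2-\frac9{20}|q_2|^2$, and
\[
|r_2+q_2|^2-\tfrac9{20}|q_2|^2\geq-\tfrac9{11}|r_2|^2 .
\]
As $v<0$, it follows that $\Sigma\geq\frac3{10}|v|-\frac9{11}|r_2|^2$. By \eqref{eq:Ric} and \eqref{eq:scalars}, $|\Ric''|^2\geq8n|r_2|^2$ and $|s_g|(s_*-s_g)=96|v|n$. Hence
\[
0<\int_Mn^{1/4}\,|s_g|\,(s_*-s_g)\leq\frac{360}{11}\int_Mn^{1/4}\,|\Ric''|^2 .
\]
Since $\frac{360}{11}<33$, this is incompatible with (1).

In case (2), $n$ is a positive constant by \eqref{eq:scalars}, so $y=0$. Row (d) then gives $\Sigma\geq\frac7{32}n>0$, which contradicts $\int n^2\Sigma=0$.\qed

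\subsection{Further Discussion}

We close with the questions that remain.
\begin{enumerate}
\item Is every closed almost K\"ahler $4$-manifold of constant Hermitian holomorphic sectional curvature $k<0$ K\"ahler? We expect so, but have not proved it. In Proposition~\ref{prop:master}, the values $\lambda=\frac9{16}$, $\nu=\frac1{16}$ eliminate $k$ from $P$. For these values, however, $Q_1\geq0$ requires $t>1.16$, while $Q_2\geq0$ requires $t<1.06$.
\item Can the volume bound in Theorem~\ref{thm:complete} be dropped?
\item Is there a non-K\"ahler example of pointwise constant Hermitian holomorphic sectional curvature, even locally? By Theorem~\ref{thm:local}, it would have $\Ric''\neq0$ on a dense subset of the set where the Nijenhuis tensor is non-zero.
\end{enumerate}

\end{document}
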